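# An elementary bound for weighted fourth moments of Hecke zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Watt's bounds for the fourth moment of the Hecke zeta functions of $\mathbb Q(i)$, weighted by the square of a Dirichlet polynomial. The proof uses no Kloosterman sums and no spectral theory. It gives, unconditionally, the estimate that Watt's theorem yields under Selberg's eigenvalue conjecture. The main step is a mean square bound for sums over sublattices of $\mathbb Z[i]^2$, proved by induction.

## 1. Introduction

The zeta functions introduced by Hecke [8] take a simple form over $\mathbb Q(i)$. Put $\mathfrak O=\mathbb Z[i]$ and $\Lambda^d(\alpha)=(\alpha/|\alpha|)^{4d}$ for $d\in\mathbb Z$. The functions in question are the continuations of
$$\zeta(s,\lambda^d)=\frac14\sum_{0\ne\alpha\in\mathfrak O}\Lambda^d(\alpha)|\alpha|^{-2s}\qquad(\Re s>1).$$
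We are concerned with
$$E(D;M,A)=\sum_{|d|\le D}\int_{-D}^{D}|\zeta(\tfrac12+it,\lambda^d)|^4\,\Big|\sum_{0<|\mu|^2\le M}A(\mu)\Lambda^d(\mu)|\mu|^{-2it}\Big|^2dt,\tag{1.1}$$
where the $A(\mu)$ are arbitrary complex numbers. Norms of $A$ are taken over $0<|\mu|^2\le M$.

The corresponding problem for the Riemann zeta function on $[0,T]$ goes back to Iwaniec [9]. Deshouillers and Iwaniec [5] showed that Selberg's eigenvalue conjecture would give the bound $T^\varepsilon(T+T^{1/2}M^2)\|A\|_2^2$. Watt [12] proved this unconditionally with $M\|A\|_\infty^2$ in place of $\|A\|_2^2$. An analogue for Dirichlet $L$-functions is in [1].

Over $\mathbb Q(i)$, Sarnak [10] treated the unweighted moment. The main theorem of Watt [15] states that
$$E(D;M,A)\ll_\varepsilon\Big(D^{2+\varepsilon}+(1+DM^{-3/2})^{\vartheta}D^{1+\varepsilon}M^2\Big)\|A\|_2^2\tag{1.2}$$
and
$$E(D;M,A)\ll_\varepsilon D^{2+\varepsilon}\|A\|_2^2+(1+DM^{-2})^{\vartheta}D^{1+\varepsilon}M^3\|A\|_\infty^2.\tag{1.3}$$
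Here $\vartheta\ge0$ is the supremum of $\sqrt{\max(0,1-\lambda_1)}$ over the Hecke congruence subgroups of $SL(2,\mathfrak O)$, with $\lambda_1$ the least positive Laplace eigenvalue. Watt's proof reduces the problem to sums of Kloosterman sums. These are estimated in two companion papers [13, 14], which rest on a Kuznetsov formula for $SL(2,\mathbb C)$, Weil's bound, and the eigenvalue bound of Kim and Shahidi. We use none of this to prove the following.

**Theorem 1.** *For $\varepsilon>0$, $D\ge1$, $M\ge1$ and every $A$,*
$$E(D;M,A)\ll_\varepsilon\big(D^{2+\varepsilon}+D^{1+\varepsilon}M^2\big)\|A\|_2^2 .$$

Since $\vartheta\ge0$ and $\|A\|_2^2\ll M\|A\|_\infty^2$, this contains both (1.2) and (1.3). It is what (1.2) asserts when $\vartheta=0$, but its proof needs no information about $\vartheta$.

We deduce Theorem 1 from a statement about finite sums. Fix $0<\eta\le1/10$ and put $\Delta=D^\eta$. A family of smooth functions on an open set is *admissible* if the supports lie in one compact subset and each partial derivative is uniformly bounded. An admissible function is a member of such a family, the family being independent of $D$. We write $U\lesssim V$ if $U\ll\Delta^cV$ with an **absolute** constant $c$. The constant implied by $\ll$ may depend on $\eta$ and on the admissible families involved. Finally, put $\chi_{n,t}(z)=(z/|z|)^n|z|^{it}$.

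**Theorem 2.** *Let $N\ge1$, $N^2\le\Delta D$ and $1\le M\le D/\Delta^2$. Let $\omega$ and $w$ be admissible on $\mathbb C^*$, and let $a(\mu)$ be supported on $M/2<|\mu|^2\le M$. Then*
$$\sum_{n\in\mathbb Z}\int_{\mathbb R}\omega\Big(\frac{t-in}{2\pi D}\Big)\Big|\sum_{\kappa\in\mathfrak O}w\Big(\frac\kappa N\Big)\chi_{n,t}(\kappa)\Big|^4\Big|\sum_{\mu\in\mathfrak O}a(\mu)\chi_{n,t}(\mu)\Big|^2dt\ \lesssim\ N^4(D^2+DM^2)\|a\|_2^2.\tag{1.4}$$

The left side of (1.4) is a weighted count of nearly parallel vectors $u\in\mathfrak O^2$ and $v\in\mu\mathfrak O\times\nu\mathfrak O$. We cut the range of directions into small cells, and use $SL(2,\mathfrak O)$ to move each cell to one of a few standard positions. The lattices $\mu\mathfrak O\times\nu\mathfrak O$ are thereby scattered among all sublattices of the same index. By Cauchy's inequality, it is then enough to bound a mean square over all sublattices (Lemma 9). We prove that bound by induction, alternating divisor switching with Poisson summation.

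**Remarks 3.** The closest precedent for Lemma 9 is Young's large sieve for rationals [16]. His recursive proof combines divisor switching, as in Conrey, Iwaniec and Soundararajan [3], with a functional equation, following the pattern of Heath-Brown [7]. We borrow that scheme, and the cancellation of main terms in Lemma 11 also has counterparts in [7, 16]. Induction on the level by switching divisors already occurs in Deshouillers and Iwaniec [4].

Counting coincidences between cells by integral matrices (Lemma 8) is in the spirit of Bombieri and Iwaniec [2], and the count itself is of the type used by Sarnak and Xue [11]. Grimmelt and Merikoski [6] treat determinant equations over $\mathbb Z$ without Kloosterman sums, by spectral methods. No result from any of these papers is assumed here.

Sections 2 and 3 reduce Theorem 1 to Theorem 2, and Section 4 collects elementary lemmas. Section 5 reduces Theorem 2 to Lemma 9, which is proved in Section 6.

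**Notation.** We assume that $D$ is large, as bounded $D$ is trivial. We put $\mathrm e(z)=\exp(2\pi i\,\Re z)$, and integrate over $\mathbb C$ with Lebesgue measure. An exponent $j$ may be taken arbitrarily large, at the cost of the implied constant. Note that $\log D\lesssim1$, and that a non-zero Gaussian integer of size $D^{O(1)}$ has $\lesssim1$ divisors.

Vectors $v=(v_1,v_2)$ are rows, and $x(v)=v_2/v_1$ is the *slope* of $v$. Thus
$$\det(u,v)=u_1v_2-u_2v_1=u_1v_1\big(x(v)-x(u)\big).$$
A vector of $\mathfrak O^2$ is *primitive* if its coordinates are coprime. A *lattice* is an $\mathfrak O$-submodule $L=\mathfrak O^2g$ of finite index in $\mathfrak O^2$. We put $|L|=|\det g|$, so that the index is $|L|^2$. The notation $L\sim Q$ means $Q/2<|L|\le Q$.

## 2. An approximation to the zeta functions

We need only the following facts from Hecke [8]. The function $\xi(s)=\pi^{-s}\Gamma(s+2|d|)\zeta(s,\lambda^d)$ satisfies $\xi(s)=\xi(1-s)$ and $\xi(\bar s)=\overline{\xi(s)}$. It is holomorphic, except for simple poles at $0$ and $1$ when $d=0$, and it is bounded in vertical strips away from these poles. The next lemma is a standard consequence.

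**Lemma 4.** *There is an admissible family $(w_\tau)_{\tau\in\mathbb R}$ on $\mathbb C^*$ such that, for $|t+2id|\le2D$,*
$$|\zeta(\tfrac12+it,\lambda^d)|^4\lesssim1+\sum_N\int_{\mathbb R}\Big|\frac1N\sum_\kappa w_\tau\Big(\frac\kappa N\Big)\chi_{4d,-2t}(\kappa)\Big|^4e^{-\tau^2/4}d\tau,$$
*where $N$ runs over $1,2,4,\dots$ with $N^2\le\Delta D$.*

*Proof.* Put $s_0=\frac12+it$ and $I=\frac1{2\pi i}\int_{(2)}\xi(s_0+s)e^{s^2}\frac{ds}s$. Moving the contour to $\Re s=-2$ gives $\xi(s_0)=I+\bar I$, apart from residues of size $O(e^{-t^2})$ when $d=0$. Hence, with $z=s_0+2|d|$,
$$\zeta(s_0,\lambda^d)\ll1+\Big|\sum_{\kappa\neq0}\frac{\chi_{4d,-2t}(\kappa)}{|\kappa|}\int_{(2)}\frac{\Gamma(z+s)e^{s^2}}{s\,\Gamma(z)}(\pi|\kappa|^2)^{-s}ds\Big|.$$
We have $(\Gamma'/\Gamma)(z')=\log z'+O(1)$ for $\Re z'\ge\frac12$. So the fraction inside the integral is $O_\sigma(D^\sigma e^{-\tau^2/2})$ for $s=\sigma+i\tau$ with $\sigma>0$.

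Insert a smooth dyadic partition $1=\sum_Nw(\kappa/N)$. The pieces with $N^2>\Delta D$ contribute $O(1)$, on taking $\sigma$ large. In the others take $\sigma=\eta$, put $w_\tau(y)=e^{-\tau^2/4}w(y)|y|^{-1-2\eta-2i\tau}$, and apply Hölder's inequality. $\square$

## 3. Deduction of Theorem 1 from Theorem 2

Let $E^*(D)$ be defined like (1.1), but with the range $D<|t+2id|\le2D$. We claim that
$$E^*(D)\lesssim(D^2+DM^2)\|A\|_2^2\qquad(M\ge1).\tag{3.1}$$

Suppose first that $M\le D/\Delta^2$. Split the sum over $\mu$ dyadically and apply Lemma 4. Then apply Theorem 2 with a fixed $\omega\ge0$ that equals $1$ on $1/\pi\le|z|\le2/\pi$. The term $1$ in Lemma 4 is covered by taking $N=1$ and $w$ a small bump at $1$. This gives (3.1).

If $M>D/\Delta^2$, bound the squared polynomial by $O(M\|A\|_2^2)$ and use the case $M=1$. This gives $E^*(D)\lesssim D^2M\|A\|_2^2\lesssim DM^2\|A\|_2^2$.

A bounded range of $|t+2id|$ contributes $O(M\|A\|_2^2)$ to (1.1). Summing (3.1) over dyadic ranges, with $\eta$ small in terms of $\varepsilon$, proves Theorem 1. $\square$

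## 4. Lemmas for the proof of Theorem 2

**Lemma 5 (separation of variables).** *Let $\Omega\subset\mathbb C^m$ be open, let $l\ge0$, and let $(\Psi_L)$ be an admissible family on $\mathbb C^l\times\Omega$. Then*
$$\Psi_L(s,z)=\sum_rb_{L,r}E_r(s)\Phi_r(z),$$
*where $|E_r|\le1$, the family $(\Phi_r)$ is admissible on $\Omega$, and $\sum_r\sup_L|b_{L,r}|\ll1$.*

*Proof.* Expand in Fourier series on a large fixed cube, and multiply by fixed cutoffs in $s$ and in $z$ that equal $1$ on the supports. The $r$-th coefficients are bounded, uniformly in $L$, by some $\beta_r\ll_j(1+|r|)^{-j}$. Move a factor $\beta_r^{1/2}$ from the coefficient into $\Phi_r$. $\square$

**Lemma 6 (counting lattices).**

1. *There are $O(Q^4)$ lattices with $|L|\le Q$.*
2. *Given $0\ne v\in\mathfrak O^2$, only $O(Q^2)$ of these have $L\cap\mathbb Cv=\mathfrak Ov$.*
3. *Let $v,v'\in\mathfrak O^2$ and $h=\det(v,v')\ne0$. Among the lattices containing $v$ and $v'$, as many have $|L|=q$ as have $|L|=|h|/q$.*
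4. *The number of lattices containing such a pair is $O_\varepsilon(|h|^\varepsilon|g|^2)$, where $g$ is the highest common factor of the four coordinates.*

*Proof.* Relative to any basis of $\mathfrak O^2$, a lattice has a basis $(\alpha,0),(\beta,\delta)$, where $|\alpha\delta|=|L|$ and only $\beta\bmod\alpha$ matters. For given $\alpha$ there are $O(|\alpha|^2\cdot Q^2/|\alpha|^2)$ choices of $\beta,\delta$. This gives (1). It also gives (2), on choosing the first basis vector parallel to $v$.

By the Smith normal form, there is a basis of $\mathfrak O^2$ in which $v,v'$ span $g\mathfrak O\times(h/g)\mathfrak O$. A lattice containing them has $\alpha\mid g$ and $\delta\mid h$, which gives (4). The module $G=\mathfrak O^2/(\mathfrak Ov+\mathfrak Ov')$ has order $|h|^2$. Being a sum of cyclic modules, it is isomorphic to its dual $\operatorname{Hom}_{\mathfrak O}(G,\mathbb Q(i)/\mathfrak O)$. Taking annihilators matches submodules of index $q^2$ with submodules of order $q^2$, which gives (3). $\square$

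**Lemma 7 (counting vectors).** *If $u\in\mathfrak O^2$ and $u_1\ne0$, then*
$$\#\{v\in\mathfrak O^2:\ |v_1|\le Z,\ 0<|\det(u,v)|\le H\}\ll H^2\big(1+Z^2/|u_1|^2\big).$$

*Proof.* Write $u=gu'$ with $u'$ primitive. There are $O(H^2/|g|^2)$ possible values of $\det(u',v)$. Each determines $v$ modulo $\mathfrak Ou'$, leaving $O(1+Z^2|g|^2/|u_1|^2)$ choices. $\square$

**Lemma 8 (moving cells).** *Let $1/D\le\rho\le1$. For the points $p\in\rho\mathfrak O$ in a fixed bounded set, put $g_p=\begin{pmatrix}1&p\\0&\rho\end{pmatrix}$. These points can be divided into $O(\log D)$ classes, each with a base point $o$ and the following properties.*

1. *For each $p$ in the class there is $\gamma_p\in SL(2,\mathfrak O)$ such that $m_p=g_o\gamma_pg_p^{-1}$ is within $1/100$ of the identity in operator norm.*
2. *Let $L_{\mu,\nu}=\mu\mathfrak O\times\nu\mathfrak O$, with $\mu,\nu$ coprime and $|\mu|^2\asymp|\nu|^2\asymp M$. The number of pairs $p,p'$ in the class with $L_{\mu,\nu}\gamma_p^{-1}=L_{\mu,\nu}\gamma_{p'}^{-1}$ is $\lesssim\rho^{-2}+\rho^{-4}M^{-2}$.*

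*Proof.* The module $\mathfrak O^2\rho^{1/2}g_p^{-1}\subset\mathbb C^2$ has covolume $1$, and its non-zero vectors have length at least $\rho^{1/2}$. By Minkowski's theorem, a shortest one, $b_1$, has $|b_1|\ll1$. Complete it to a basis with $\det(b_1,b_2)=1$. After reducing $b_2$ modulo $\mathfrak Ob_1$ we have $|b_2|\le|b_1|+1/|b_1|$. Therefore
$$\rho^{1/2}g_p^{-1}=\gamma_p'\operatorname{diag}(\ell,1/\ell)\,n_p ,$$
where $\gamma'_p\in SL(2,\mathfrak O)$, $\ell$ is a power of $2$ with $\rho^{1/2}\ll\ell\ll1$, and $n_p$ lies in a fixed compact subset of $SL(2,\mathbb C)$.

Cut this compact set into $O(1)$ small pieces. Classify the points $p$ by $\ell$ and by the piece containing $n_p$, and choose any $o$ in each class. With $\gamma_p=\gamma'_o(\gamma'_p)^{-1}$ we get $m_p=n_o^{-1}n_p$, which proves (1).

For a pair as in (2), the matrix $\sigma=\gamma_p^{-1}\gamma_{p'}=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ preserves $L_{\mu,\nu}$, so $\nu\mid b$ and $\mu\mid c$. Moreover
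$$m_p^{-1}m_{p'}=g_p\sigma g_{p'}^{-1}=\begin{pmatrix}a+pc&\big(b+pd-p'(a+pc)\big)/\rho\\ \rho c&d-p'c\end{pmatrix}$$
is within $1/10$ of the identity. Hence $|c|\le1/\rho$ and $a,b,d\ll1+|c|$. Given $\sigma$, the top left entry leaves $O(\rho^{-2}(1+|c|)^{-2})$ choices for $p$, and the top right entry then determines $p'$.

There are $O(1)$ matrices with $c=0$, and they contribute $O(\rho^{-2})$. There are $O(\rho^{-2}/M)$ non-zero values of $c$, and for each there are $O(|c|^2/M)$ values of $b$. The equation $ad=1+bc$ then leaves $\lesssim1$ choices of $a,d$. (If $1+bc=0$, then $|c|=1$ and $a,d\ll1$.) These matrices contribute $\lesssim\rho^{-4}M^{-2}$. $\square$

## 5. First part of the proof of Theorem 2: reduction to sums over lattices

We begin by defining the sums at which we shall arrive. Let $K,B,Y>0$ and $R=B^2/D$. Let $X$ be a set of $J\ge1$ points of $\mathbb Q(i)$ that lie in a disc of radius $Y/D$ and have denominators, in lowest terms, of modulus $\asymp K$. Let $|c_x|\le1$ for $x\in X$, and let $\Psi$ be admissible on $(\mathbb C^*)^2$. Put
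$$k(z,y)=\int_{\mathbb C}\Psi(z,\xi)\,\mathrm e(\xi y)\,d\xi,\qquad f_x(v)=k\Big(\frac{v_1}B,\ D\big(x(v)-x\big)\Big),\tag{5.1}$$
$$f(v)=\sum_{x\in X,\ x\ne x(v)}c_xf_x(v),\qquad T_L=\frac1R\sum_{v\in L}f(v).\tag{5.2}$$
Both $f_x(v)$ and $f(v)$ are taken to be $0$ when $v_1=0$.

**Lemma 9.** *If $K^2\le\Delta D$, $Q\ge1$ and $Q,R,Y\le2D$, then*
$$\sum_{L\sim Q}|T_L|^2\lesssim(Q^2+R^2+Y^2)J .$$

We prove this in Section 6. The following consequence of Lemma 5 and the triangle inequality in $\ell^2$ is used both here and there.

> **(S)** Suppose a bound for $\sum_{L\sim Q}|T_L|^2$ holds for all admissible $\Psi$ and all $|c_x|\le1$. Then it also holds when $f_x$ is formed from $\Psi_L(s_x,\cdot,\cdot)$, where $(\Psi_L)$ is admissible on $\mathbb C^l\times(\mathbb C^*)^2$ and the points $s_x\in\mathbb C^l$ do not depend on $L$.

We now deduce Theorem 2.

**Expanding the mean value.** Put $\psi(y)=\int\omega(\xi)\mathrm e(\xi y)\,d\xi$. Since $\chi_{n,t}(z)=\mathrm e\big((t-in)(\log z)/2\pi\big)$, Poisson summation in $n$ gives
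$$\sum_n\int\omega\Big(\frac{t-in}{2\pi D}\Big)\chi_{n,t}(z)\,dt=4\pi^2D^2\psi(D\log z)+O(D^{-j}),$$
with the principal logarithm. Let $W(u)=\overline{w(u_1)}w(u_2)$. Up to an error $O(\|a\|_2^2)$, the left side of (1.4) equals
$$4\pi^2D^2\sum_{\mu,\nu}\overline{a(\mu)}a(\nu)\sum_{u,v\in\mathfrak O^2}\overline{W(u/N)}\,W(v/N)\,\psi\Big(D\log\frac{\nu\,x(v)}{\mu\,x(u)}\Big).$$

Remove the highest common factor $\delta$ of $u_1,u_2$, and put $K=N/|\delta|$. Remove also the highest common factor $g$ of $\mu,\nu$, which replaces $M$ by $M/|g|^2$. Then rename $(\mu v_1,\nu v_2)$ as $v$. We have $\sum_{0<|\delta|\ll N}|\delta|^{-2}\lesssim1$ and $\sum_g\sum_\mu|a(g\mu)|^2\lesssim\|a\|_2^2$. So it suffices to prove, under the hypotheses of Theorem 2, that
$$\sum_{(\mu,\nu)=1}|a(\mu)a(\nu)|\,\bigg|\sum_{u\ \mathrm{primitive}}\ \sum_{v\in L_{\mu,\nu}}W_1\Big(\frac uK\Big)V(u,v)\bigg|\lesssim K^2N^2\Big(1+\frac{M^2}D\Big)\|a\|_2^2,\tag{5.3}$$
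where
$$1\ll K\le N,\qquad B=NM^{1/2},\qquad V(u,v)=W_2\Big(\frac vB\Big)\psi\Big(D\log\frac{x(v)}{x(u)}\Big).$$
Here $W_1,W_2$ are admissible on $(\mathbb C^*)^2$ and may depend on $\mu,\nu$.

**A trivial bound.** Write $h=\det(u,v)$ and $H=KB/D$, so that $H^2\le\Delta^2M$. Since
$$\frac{x(v)}{x(u)}=1+\frac h{u_2v_1},\tag{5.4}$$
the summand in (5.3) is $O((1+|h|/H)^{-j})$. For each fixed $h$,
$$\sum_{\mu,\nu}|a(\mu)a(\nu)|\ \#\{(u,v)\in\mathfrak O^2\times L_{\mu,\nu}:\ |u_i|\asymp K,\ |v_i|\asymp B,\ \det(u,v)=h\}\lesssim K^2N^2\|a\|_2^2.\tag{5.5}$$
To see this, use $|a(\mu)a(\nu)|\le|a(\mu)|^2+|a(\nu)|^2$ and symmetry. Given $\mu$, there are $O(K^2N^2)$ choices of $u_2,v_1$. These determine $u_1v_2\neq0$, which leaves $\lesssim1$ choices of $u_1,v_2,\nu$.

By (5.5) we may discard the terms with $h=0$. It also proves (5.3) when $\Delta H<1$, so we assume $\Delta H\ge1$.

**Cutting into cells.** Put
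$$Y=\Delta^2M,\qquad\rho=Y/D\le1 .$$
Insert a partition of unity $1=\sum_{p\in\rho\mathfrak O}\varphi\big((x(u)-p)/\rho\big)$, with $\varphi$ fixed, smooth and supported in the unit disc. Only bounded $p$ occur. It suffices to treat one of the classes of Lemma 8.

For $p$ in this class, substitute $u=u'\gamma_p$ and $v=v'\gamma_p$. Then $u'$ is primitive, $\det(u',v')=h$, and $v'$ runs over the lattice $L=L_{\mu,\nu}\gamma_p^{-1}\sim M$. Put
$$r(s)=(r_1(s),r_2(s))=(1,o+\rho s)\gamma_p=(1,s)\,m_pg_p .$$
This is an affine function of $s$ with bounded coefficients. Because $m_p$ is close to the identity, on the support of $\varphi W_1$ we have
$$|u_1'|\asymp K,\qquad x(u')=o+\rho s\ \text{ with }|s|\le2,\qquad u=u_1'\,r(s),\qquad|r_1(s)|\asymp|r_2(s)|\asymp1 .$$
Also $v'=v_1'\cdot(1,x(u'))+(0,h/u'_1)$, and $(0,1)\gamma_p=\rho^{-1}(0,1)m_pg_p\ll1/\rho$. Hence
$$v=v_1'\,r(s)+O\Big(\frac{|h|}H\cdot\frac BY\Big).\tag{5.6}$$

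**Simplifying the weight.** We replace $V$ by
$$V'=W_2\Big(\frac{v'_1r(s)}B\Big)\,\psi\Big(\frac{D\big(x(v')-x(u')\big)}{r_1(s)r_2(s)}\Big).$$
The argument of $\psi$ here equals $Dh/\big(u_2\,v_1'r_1(s)\big)$. So $V'$ is also $O((1+|h|/H)^{-j})$, and it is supported on $|v_1'|\asymp B$. By Lemma 7, the terms with $|h|>\Delta H$ contribute $O(\|a\|_2^2)$ with either weight.

Suppose that $|h|\le\Delta H$ and that $V$ or $V'$ is non-zero. By (5.6), the coordinates of $v$ and of $v_1'r(s)$ have modulus $\asymp B$ and differ by $O(B\Delta/Y)$. By (5.4), the two arguments of $\psi$ differ by $O(\Delta^2/Y+\Delta^2/D)$. Thus $V-V'\ll\Delta^2/Y=1/M$.

Each $u$ belongs to $O(1)$ cells, and there are $O(\Delta^2H^2)\lesssim M$ values of $h$. By (5.5), the replacement therefore costs $\lesssim K^2N^2\|a\|_2^2$, which is acceptable.

**Applying Lemma 9.** The sum belonging to $(\mu,\nu,p)$ has now become
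$$\sum_{u'\ \mathrm{primitive}}\ \sum_{\substack{v'\in L\\x(v')\ne x(u')}}k\Big(\frac{v_1'}B,\ D\big(x(v')-x(u')\big)\Big),\tag{5.7}$$
where $k$ is formed as in (5.1) from
$$\varphi\big(x((1,s)m_p)\big)\,W_1(z_0r(s))\,W_2(zr(s))\,|r_1(s)r_2(s)|^2\,\omega\big(r_1(s)r_2(s)\xi\big),\qquad z_0=u_1'/K .$$
As functions of $(z_0,s,z,\xi)$, these form an admissible family on $\mathbb C^2\times(\mathbb C^*)^2$. The point $(z_0,s)$ depends only on $u'$, and each slope arises from four vectors $u'$, which we treat separately.

The slopes $x(u')$ have denominators of modulus $\asymp K$, so they are $\gg K^{-2}$ apart. They lie in the disc $|x-o|\le2\rho$, which is the same for all $(\mu,\nu,p)$. The number of possible slopes is therefore $J\ll1+K^4\rho^2$. Since $K^2\rho=(\Delta H)^2D/N^2\ge1/\Delta$, we have $J\lesssim K^4\rho^2$.

Let $U_L$ be the largest modulus of (5.7) over the triples $(\mu,\nu,p)$ that give rise to $L$. Let $b_L$ be the sum of $|a(\mu)a(\nu)|$ over those triples. Both are $0$ if there is no such triple. Since $R=N^2M/D\le\Delta M$, Lemma 9 and (S) give
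$$\sum_{L\sim M}U_L^2\lesssim R^2M^2K^4\rho^2 .$$
The lattice $L$ determines $\mu\nu$ up to a unit, so it arises from $\lesssim1$ pairs $\mu,\nu$. Hence Lemma 8(2) gives
$$\sum_Lb_L^2\lesssim\rho^{-2}\big(1+(\rho M)^{-2}\big)\|a\|_2^4 .$$
By Cauchy's inequality,
$$\sum_Lb_LU_L\lesssim RMK^2\Big(1+\frac1{\rho M}\Big)\|a\|_2^2\le K^2N^2\,\frac{M^2}D\Big(1+\frac D{M^2}\Big)\|a\|_2^2 .$$
This proves (5.3). So Theorem 2 follows from Lemma 9.

## 6. Second part of the proof of Theorem 2: the mean square over lattices

Throughout this section we use the notation (5.1)–(5.2) and assume the hypotheses of Lemma 9. For $v_1\ne0$, put
$$F(v)=\sum_{x\in X,\ x\ne x(v)}\big(1+D|x(v)-x|\big)^{-5}.$$
The function $f$ is supported on $|v_1|\asymp B$, and
$$f(v)\ll\big(1+D\operatorname{dist}(x(v),X\setminus\{x(v)\})\big)^{-j}F(v).\tag{6.1}$$

**Lemma 10 (trivial bounds).** *We have $J-1\ll(K^2Y/D)^2$, $F(v)\lesssim1$, and*
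$$\sum_{v\in\mathfrak O^2,\ 0<|v_1|\le Z}F(v)\lesssim JZ^4/D^2\qquad(Z>0).$$
*In particular $J\ll D^3$, and the sum of $F(v)$ over $|v_1|\asymp B$ is $\lesssim R^2J$.*

*Proof.* The first two bounds hold because the points of $X$ are $\gg K^{-2}\ge(\Delta D)^{-1}$ apart.

For the third, fix $x=x(u)\in X$ with $u$ primitive, and let $r\ge1$. If $0<|v_1|\le Z$ and $0<|x(v)-x|\le r/D$, then $1\le|\det(u,v)|\ll rKZ/D$. The existence of such a $v$ forces $K/Z\ll r\Delta$. Lemma 7 therefore bounds the number of these $v$ by $O(\Delta^2r^4Z^4/D^2)$. Now sum over dyadic $r$ and over $x$. $\square$

The next lemma reduces $R$ when $R>Q$. The one after it reduces $Q$ when $R\le Q$.

**Lemma 11 (Poisson summation).** *Suppose that $R>Q$. For $L\sim Q$ we have $T_L=T_L^*+E_L$, where*
$$\sum_{L\sim Q}|E_L|^2\lesssim(R^2+Y^2)J .$$
*Here $T_L^*$ is a sum (5.2) with the same $X$ and $c_x$, with $R^*=Q^2/R$ in place of $R$, and with an admissible $\Psi_L$ in place of $\Psi$.*

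*Proof.* Suppose first that $KB<D/\Delta$. For $v\in\mathfrak O^2$ in the support of $f$, the distance in (6.1) is $\gg1/(KB)>\Delta/D$. So $T_L\lesssim\Delta^{-j}RJ$, and we may take $\Psi_L=0$. We therefore assume that $KB\ge D/\Delta$. With $U=D/K^2$, this says $U\le\Delta^2R$.

Each $f_x$ is a Schwartz function on $\mathbb C^2$. Put $\hat f_x(v')=\int f_x(v)\,\mathrm e(\det(v,v'))\,dv$. Substituting $v_2=v_1(x+y/D)$ and integrating over $y$ gives
$$\hat f_x(v')=D^{-2}\int|v_1|^2\,\Psi\Big(\frac{v_1}B,\frac{v_1v_1'}D\Big)\,\mathrm e\big(v_1(v_2'-xv_1')\big)\,dv_1 .$$
This vanishes if $v_1'=0$. Otherwise, substituting $\xi=v_1v_1'/D$ gives
$$\hat f_x(v')=R^2\,k^*\Big(\frac{Bv_1'}D,\ D\big(x(v')-x\big)\Big),$$
where $k^*$ is formed from the admissible function $\Psi^*(z,\xi)=|z|^{-4}|\xi|^2\Psi(\xi/z,\xi)$.

Let $L=\mathfrak O^2g$ and $q=\det g$. Then $L$ has covolume $|q|^2$, and its dual under the pairing $\Re\det$ is $q^{-1}L$. Poisson summation gives
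$$\frac1R\sum_{v\in L}f_x(v)=\frac1{R|q|^2}\sum_{v\in L}\hat f_x(v/q)=\frac1{R^*}\sum_{v\in L}f_x^*(v),\tag{6.2}$$
where $f_x^*$ is formed from $B^*=QD/B$ and $\Psi_L(z,\xi)=|Q/q|^2\Psi^*(Qz/q,\xi)$. A change of variables shows that $\iint\Psi_L=\iint\Psi^*=\iint\Psi$.

The sums $T_L$ and $T_L^*$ omit the terms of (6.2) with $x(v)=x$, so we must compare those terms. Fix a primitive $u$ of slope $x$, and write $L\cap\mathbb Cu=\mathfrak O\delta u$. Here $\delta=\delta_{L,x}$ satisfies $0<|\delta|\le Q$. For all $z\in\mathbb C^*$,
$$\sum_{\mu\in\mathfrak O}k(\mu z,0)=|z|^{-2}\iint\Psi+O\big(\min(1,|z|^{-2})\big).$$
This follows from Poisson summation for $|z|\le1$, and is trivial for $|z|>1$. Thus the omitted terms on the two sides of (6.2) have the same main term, namely $D|\delta u_1|^{-2}\iint\Psi$. As $R^*<R$, we obtain
$$E_L\ll\sum_{x\in X}\min\Big(\frac R{Q^2},\ \frac U{|\delta_{L,x}|^2}\Big).$$

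Square this and sum over $L$. By Lemma 6(2), the terms with $x=x'$ contribute
$$\ll J\sum_{0<|\delta|\le Q}Q^2\cdot\frac R{Q^2}\cdot\frac U{|\delta|^2}\lesssim RUJ\lesssim R^2J .$$
For $x\ne x'$ the lattice contains the independent vectors $\delta u$ and $\delta'u'$. By Lemma 6(4) and Lemma 10, these terms contribute
$$\lesssim U^2J(J-1)\sum_{0<|\delta|,|\delta'|\le Q}\frac{|\gcd(\delta,\delta')|^2}{|\delta\delta'|^2}\lesssim Y^2J.\qquad\square$$

**Lemma 12 (divisor switching).** *Suppose that $R\le Q$ and $Y=Q/\Delta$. Then, with an absolute constant $c$,*
$$\sum_{L\sim Q}|T_L|^2\ll\Delta^cQ^2J+(\log D)\sup\sum_{L\sim Q'}|T'_L|^2 .$$
*The supremum is over $1\le Q'\ll Y$, and over sums $T'_L$ of the form (5.2) with the same $X$ and $R$, with any $|c_x'|\le1$, and with $\Psi'$ in a certain admissible family. An empty supremum is $0$.*

*Proof.* Fix a smooth $\phi\ge0$, supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. Then
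$$R^2\sum_{L\sim Q}|T_L|^2\le\sum_L\phi\Big(\frac{|L|}Q\Big)\sum_{v,v'\in L}f(v)\overline{f(v')} .$$

Parallel vectors $v,v'$ are multiples of a generator $u$ of $L\cap\mathbb Cv$. Since $F$ depends only on the slope, Lemma 6(2) shows that such pairs contribute
$$\ll Q^2\sum_{u\in\mathfrak O^2,\ 0<|u_1|\ll B}\frac{B^4}{|u_1|^4}F(u)^2\lesssim Q^2R^2J .$$
The last step applies Lemma 10 to dyadic ranges of $|u_1|$.

By Lemma 6(3), the remaining pairs contribute exactly
$$\sum_L\ \sum_{v,v'\in L}\phi\Big(\frac{|\det(v,v')|}{Q|L|}\Big)f(v)\overline{f(v')} .\tag{6.3}$$
Parallel pairs need not be excluded here, because $\phi(0)=0$.

There are $O(\Delta^4)$ lattices with $|L|\le\Delta$, and for these $0<|\det(v,v')|\le2\Delta Q$. By Lemma 7, each $v$ allows $\lesssim Q^2$ vectors $v'$. So these lattices contribute $\lesssim Q^2R^2J$ to (6.3).

Divide the other lattices into ranges $L\sim Q'$, with $Q'=2\Delta,4\Delta,\dots$. Put
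$$\sigma=\frac{QQ'}{B^2},\qquad z=\frac{v_1}B,\qquad z'=\frac{v'_1}B,\qquad y=\frac{x(v)-x(v')}\sigma .$$
The weight in (6.3) is $\phi(|zz'y|\,Q'/|L|)$, so non-zero terms have $|z|\asymp|z'|\asymp|y|\asymp1$. Since $R\le Q$,
$$D\sigma\ge Q'\ge\Delta .\tag{6.4}$$

If $Q'$ exceeds a large constant multiple of $Y$, then one of the slopes $x(v),x(v')$ is at distance $\gg Q'/D$ from $X$. By (6.1), Lemma 6(1) and Lemma 10, the range then contributes $\lesssim(Q')^{4-j}R^4J^2$. As $Q'\ge\Delta$, all such ranges together contribute $O(R^2J)$.

There remain $O(\log D)$ ranges, with $Q'\ll Y$. In these we may multiply the weight by a fixed cutoff $\phi_1(y)\in C_c^\infty(\mathbb C^*)$ without changing the sum. Apply Mellin inversion to $\phi$, and then Fourier inversion to $\phi_1(y)|y|^{i\tau}$. The weight becomes
$$\int_{\mathbb R}\int_{\mathbb C}G(\tau,\theta)\Big(\frac{|zz'|Q'}{|L|}\Big)^{i\tau}\mathrm e(\theta y)\,d\theta\,d\tau ,$$
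with a fixed, rapidly decreasing $G$. The part with $|\theta|>\Delta^{1/2}$ contributes $O(R^2J)$, by the trivial bounds. The rest is at most
$$\iint_{|\theta|\le\Delta^{1/2}}|G(\tau,\theta)|^{1/2}\sum_{L\sim Q'}\Big|\sum_{v\in L}f^+(v)\Big|\,\Big|\sum_{v\in L}f^-(v)\Big|\,d\theta\,d\tau,$$
where
$$f^\pm(v)=|G(\tau,\theta)|^{1/4}\,|v_1/B|^{\pm i\tau}\,\mathrm e\big(\theta x(v)/\sigma\big)f(v).$$
Each $f^\pm$ has the form (5.2), with
$$c_x'=c_x\,\mathrm e(\theta x/\sigma),\qquad\Psi'(z,\xi)=|G(\tau,\theta)|^{1/4}|z|^{\pm i\tau}\,\Psi\Big(z,\ \xi-\frac\theta{D\sigma}\Big).$$
By (6.4), the shift in $\xi$ is at most $\Delta^{-1/2}$, so the supports stay away from $\xi=0$. The factor $|G|^{1/4}$ absorbs the powers of $\tau$ in the derivatives. Hence the $\Psi'$ form an admissible family. Cauchy's inequality and $\iint|G|^{1/2}\ll1$ complete the proof. $\square$

**Proof of Lemma 9.** Fix an absolute constant $c$ that serves as the exponent of $\Delta$ in both Lemma 11 and Lemma 12. We prove by induction on $n\ge0$ that, for every admissible family and every $Y\le 2D$,
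$$\sum_{L\sim Q}|T_L|^2\ll_n\Delta^{c+2}(\log D)^n(Q^2+Y^2)J+\Delta^cR^2J\qquad\text{if }Q<\Delta^{n/2}.\tag{6.5}$$
The case $n=0$ is empty. Assume (6.5), and let $Q<\Delta^{(n+1)/2}$.

Suppose first that $R\le Q$ and $Y=Q/\Delta$. In Lemma 12 we have $Q'\ll Q/\Delta$, so $Q'<\Delta^{n/2}$ for large $D$. Applying (6.5) to each $T'_L$ gives
$$\sum_{L\sim Q}|T_L|^2\ll\Delta^cQ^2J+(\log D)^{n+1}\big(\Delta^{c+2}Y^2+\Delta^cR^2\big)J\ll\Delta^c(\log D)^{n+1}Q^2J .\tag{6.6}$$

Next suppose that $R\le Q$ and that $Y$ is arbitrary. Partition $X$ into $O(1+\Delta^2Y^2/Q^2)$ sets, each lying in a disc of radius $Q/(\Delta D)$. Apply Cauchy's inequality, and then (6.6) to each set. The cardinalities add up to $J$, so
$$\sum_{L\sim Q}|T_L|^2\ll\Big(1+\frac{\Delta^2Y^2}{Q^2}\Big)\Delta^c(\log D)^{n+1}Q^2J\le\Delta^{c+2}(\log D)^{n+1}(Q^2+Y^2)J .\tag{6.7}$$

Finally suppose that $R>Q$, and apply Lemma 11. Since $R^*<Q$, the bound (6.7) holds for $T_L^*$, by (S). The errors $E_L$ add $O(\Delta^c(R^2+Y^2)J)$. This proves (6.5) for $n+1$.

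The exponent of $\Delta$ in (6.5) does not grow with $n$. Take a fixed integer $n>4/\eta$. Then $\Delta^{n/2}>2D$ and $(\log D)^n\ll_\eta\Delta$, so Lemma 9 follows. With it, Theorems 2 and 1 are proved. $\square$
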